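\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cvn}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\be}{{\bar e}}

\begin{document}

\title{Asymptotically CAT(0) groups: tubular examples and
failure of quasi-isometric invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that being an asymptotically CAT(0) group is not a
quasi-isometry invariant, even among free-by-cyclic groups. We also
construct a finitely presented group which is quasi-isometric to a
CAT(0) space but to no asymptotically CAT(0) group. Both results come
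from criteria for tubular groups. Quasi-isometry to a CAT(0) space is
decided by a convexity condition, while quasi-isometry to a CAT(0)
group is subject to a further, arithmetic obstruction.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Non-rigidity result}

A metric space is \emph{asymptotically CAT(0)} if all its asymptotic
cones are CAT(0). A.~Kar \cite{Kar} introduced the groups acting
geometrically on such spaces as a common generalization of hyperbolic
and CAT(0) groups. She showed that they are of type $FP_\infty$, have
solvable word problem, and have finitely many conjugacy classes of
finite subgroups.

\medskip

\textit{Examples of asymptotically CAT(0) groups:}
\begin{enumerate}
\item hyperbolic groups and CAT(0) groups;
\item cocompact lattices in the universal cover of
$\mathrm{PSL}(2,\R)$ \cite{Kar};
\item mapping class groups and, more generally, colorable
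hierarchically hyperbolic groups. This is due to Durham, Minsky and
Sisto \cite{DMS}, who apply it to $\mathcal Z$-structures and to the
Farrell--Jones conjecture.
\end{enumerate}

\begin{cvn}
We call a finitely generated group \emph{asymptotically CAT(0)} if it
acts by isometries on an asymptotically CAT(0) space so that the orbit
maps are quasi-isometries. The space is not required to be proper or
geodesic. Our negative results therefore hold for the narrower
versions of the definition too.
\end{cvn}

The definition ignores all sublinear errors, so a basic question about
this class, in the spirit of \cite{Gromov}, is whether it is closed
under quasi-isometry. The class of CAT(0) groups is not, but the
classical counterexamples do not decide the question. The lattices in
Example 2 are quasi-isometric to CAT(0) groups and are not CAT(0), yet
they are asymptotically CAT(0). For graph manifold groups
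(\cite{Leeb}, \cite{KL}), the obstruction to being CAT(0) rests on the
splitting theorem for centralizers, and Example 2 shows that this
theorem fails for asymptotically CAT(0) groups.

We answer the question in the negative. We know of no earlier answer.

\begin{theorem}[being asymptotically CAT(0) is not a quasi-isometry
invariant]\label{t1}
The group
\[
G_1=\langle\, a,b,s,t \mid [a,b]=1,\ sas^{-1}=ab,\
t\,ab^{-1}\,t^{-1}=ab^{3}\,\rangle\cong F_3\rtimes\Z
\]
is quasi-isometric to a group $F_8\rtimes\Z$ acting freely and
cocompactly on a $2$-dimensional CAT(0) complex. No group
commensurable with $G_1$ is asymptotically CAT(0).
\end{theorem}

\subsection{Metric and equivariant non-positive curvature}

Theorem \ref{t1} leaves room for a weaker positive statement. If a
group is quasi-isometric to a CAT(0) space, one might hope that at
least some group in its quasi-isometry class is asymptotically CAT(0).
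This is also false.

\begin{theorem}[a CAT(0) geometry with no equivariant model]\label{t2}
Let $G_2$ be the multiple HNN extension of $\Z^2=\langle a,b\rangle$
with four stable letters, which conjugate $a^5$ to
\[
a^6b^4,\qquad a^5b^5,\qquad b^5,\qquad a^{-3}b^3
\]
respectively. Then $G_2$ is quasi-isometric to a proper
$2$-dimensional CAT(0) space, and it is not quasi-isometric to any
asymptotically CAT(0) group.
\end{theorem}

The obstruction in Theorem \ref{t2} is a matter of divisibility by $2$.

\subsection{Criteria for tubular groups}\label{scrit}

A \emph{tubular group} $G$ is the fundamental group of a finite
connected graph of groups with vertex groups $A_v\cong\Z^2$ and edge
groups $\Z$. We regard the graph of groups as part of the data, and we
assume that it has at least one edge. An oriented edge $e$ has an
origin $o(e)$, a reverse edge $\be\neq e$, and an attaching element
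$z_e\in A_{o(e)}\setminus\{0\}$. The elements $z_e$ and $z_\be$ are
conjugate in $G$. The lines $\R z_e\subset A_v\otimes\R$ with $o(e)=v$
are the \emph{directions} at $v$.

Let $S_v$ be the symmetric square of $A_v\otimes\Q$, and let
$u^2\in S_v$ denote the square of $u\in A_v$. A \emph{lattice} in $S_v$
is a subgroup isomorphic to $\Z^3$. We consider three conditions.
\begin{itemize}
\item[$(E)$] (\textbf{Euclidean lengths}) There are positive definite
quadratic forms $q_v$ on $A_v\otimes\R$ such that
$q_{o(e)}(z_e)=q_{o(\be)}(z_\be)$ for every $e$.

\item[$(S)$] (\textbf{strict convexity}) There are numbers
$l_e=l_\be>0$ such that, for every $e$, the point $u_e=z_e/l_e$ is an
extreme point of the convex hull of $\{\pm u_{e'} : o(e')=o(e)\}$.

\item[$(L)$] (\textbf{equal divisibility of squares}) There are
lattices $L_v\subset S_v$ and rational numbers $r_e=r_\be>0$ such that,
for every $e$, the element $r_ez_e^2$ belongs to $L_{o(e)}$ and is
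primitive in it.
\end{itemize}

We call $G$ \emph{asymmetric} if every vertex has at least three
directions, and a linear isomorphism $A_v\otimes\R\to A_w\otimes\R$ can
carry the directions at $v$ onto those at $w$ only if $v=w$ and the
isomorphism is a scalar.

\begin{theorem}\label{t3}
Let $G$ be a tubular group with undistorted vertex groups.
\begin{itemize}
\item[(1)] The following are equivalent: $G$ is CAT(0); a finite index
subgroup of $G$ is asymptotically CAT(0); $G$ satisfies $(E)$.

\item[(2)] The following are equivalent: $G$ is quasi-isometric to a
CAT(0) space; $G$ embeds quasi-isometrically in an asymptotically
CAT(0) space; $G$ satisfies $(S)$.

\item[(3)] If $G$ satisfies $(S)$ and $(L)$, then it is quasi-isometric
to a CAT(0) tubular group. Conversely, if $G$ is asymmetric and
quasi-isometric to an asymptotically CAT(0) group, then it satisfies
$(S)$ and $(L)$.
\end{itemize}
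\end{theorem}

The group $G_1$ has four directions. This number is optimal: with at
most three directions at each vertex, $(S)$ implies $(E)$ (Corollary
\ref{three}).

\medskip

Several ingredients come from earlier work. Comparing translation
lengths of conjugate elements in a flat is Gersten's obstruction to
being CAT(0) \cite{Gersten}, and $G_1$ is a variant of his group. The
equivalence of $(E)$ with being CAT(0) is standard
\cite[II.7, II.11]{BH}. Quasi-isometries between tubular groups were
studied by Mosher, Sageev and Whyte \cite{MSW} and by Cashen
\cite{Cashen}. We quote one theorem from \cite{MSW}, and it is needed
only for the converse in (3) and for Theorem \ref{t2}. The freedom to
change multiplicities in a tree of spaces (Proposition \ref{mult}) is
the one exploited in \cite{PW}, \cite{BN} and \cite{Cashen}; we give a
direct proof of the form that we use. Making a structure invariant by
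combining all its left translates is a technique used by Dru\c{t}u for
relatively hyperbolic groups \cite{Drutu}. Here it is applied to
metrics (Proposition \ref{sup}) and to lattices (Lemma \ref{finL}).

\subsection{Organization of the paper}

Section \ref{sprel} fixes notation. In Section \ref{strees} we
introduce matching families of quadratic forms. A compact matching
family gives a CAT(0) space quasi-isometric to $G$, and a finite one
gives a CAT(0) group quasi-isometric to $G$. Section \ref{sobs}
contains the obstructions. The three theorems are proved in Section
\ref{smain}. The proof of Theorem \ref{t1} uses only Propositions
\ref{mult}, \ref{realize} and \ref{needE}.

\section{Preliminaries}\label{sprel}

\subsection{Asymptotic cones and CAT(0) spaces}

All distances are denoted by $d$. Fix a non-principal ultrafilter
$\omega$ on the positive integers. Given points $o_n$ in a metric space
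$Y$, the \emph{cone based at} $(o_n)$ consists of the sequences $(y_n)$
with $d(o_n,y_n)/n$ bounded. The distance between $(y_n)$ and $(y_n')$
is $\lim_\omega d(y_n,y_n')/n$, and sequences at distance zero are
identified. These are the only asymptotic cones that we need.

Asymptotic cones of CAT(0) spaces are CAT(0). A CAT(0) space is
uniquely geodesic, and if $m$ is the midpoint of $y$ and $y'$ then
\begin{equation}\label{cn}
d(x,y)^2+d(x,y')^2\geq 2d(x,m)^2+\tfrac12 d(y,y')^2
\end{equation}
for every point $x$. See \cite[II.1, II.3]{BH}.

Let $\delta:\Z^2\to[0,\infty)$ be symmetric and subadditive, with
$\delta(u)\geq |u|/K-K$ for some $K>0$. The limit
$N(u)=\lim_n\delta(nu)/n$ exists. It is homogeneous and subadditive,
and $N(u)\geq|u|/K$. Hence $N$ extends to a norm on $\R^2$, the
\emph{stable norm} of $\delta$.

\subsection{The complex of a tubular group}

Vertex groups are written additively, except inside products in $G$.
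For each vertex $v$ take the torus $(A_v\otimes\R)/A_v$, based at $0$.
For each pair $\{e,\be\}$ attach an annulus $(\R/\Z)\times[0,1]$ along
the loops $\tau\mapsto\tau z_e$ and $\tau\mapsto\tau z_\be$. The result
is a compact $2$-complex $K_G$ with fundamental group $G$. Its
universal cover $\widetilde K_G$ is made of copies of $\R^2$ and of
$\R\times[0,1]$, arranged along the Bass--Serre tree.

A real quadratic form $q$ on $A_v\otimes\R$ is the same thing as a
$\Q$-linear map $S_v\to\R$. We denote this map by $q$ as well, so that
$q(u^2)=q(u)$.

\section{Trees of planes}\label{strees}

Throughout this section $G$ is a fixed tubular group.

\subsection{Definition and quasi-isometry type}

\begin{definition}
A \emph{plane of type} $v$ is a set with a simply transitive action
$x\mapsto x+u$ of $A_v$. If $o(e)=v$, an $e$-\emph{line} in such a
plane is an orbit of $\langle z_e\rangle$, labelled by $e$. Lines with
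different labels are considered distinct.

A \emph{strip} from an $e$-line $\ell$ to an $\be$-line $\ell'$ is a
bijection $\beta:\ell\to\ell'$ such that
$\beta(x+z_e)=\beta(x)+z_\be$. We identify $\beta$ with $\beta^{-1}$.

A \emph{tree of planes of multiplicity at most} $D$ is a non-empty
family of disjoint planes, together with strips between them, such
that:
\begin{itemize}
\item the graph whose vertices are the planes and whose edges are the
strips is a tree;
\item every line carries at least one and at most $D$ strips.
\end{itemize}
\end{definition}

Fix a basis of each $A_v$. The union of the planes becomes a connected
locally finite graph when every point $x$ is joined to its translates
by the basis vectors, and to $\beta(x)$ for every strip $\beta$ defined
at $x$. We use this graph metric.

The preimages in $\widetilde K_G$ of the base points of the tori form a
tree of planes $X_G$ of multiplicity one. Its strips are given by the
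lifts of the segments $\{0\}\times[0,1]$. The group $G$ acts freely on
$X_G$, commuting with the actions of the groups $A_v$, and it is
transitive on the union of the planes of each type. Thus $X_G$ is
quasi-isometric to $G$, and its planes correspond to the left cosets of
the vertex groups.

\begin{proposition}[multiplicities do not matter]\label{mult}
Let $X$ be a tree of planes of multiplicity at most $D$. There is a
bi-Lipschitz bijection $X\to X_G$ which maps each plane equivariantly
onto a plane of the same type.
\end{proposition}

\begin{proof}
Choose a root plane. Every other plane has a parent, and its
\emph{entry line} is the line carrying the strip to the parent. For
each $e$ fix $w_e\in A_{o(e)}$ linearly independent of $z_e$. We move
the strips in two steps. In both, only the end of a strip lying in the
parent plane is moved, so the entry lines do not change.

\medskip

\textsc{Step 1.} At each line which is not an entry line, choose one
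strip and call it \emph{principal}.

Let $\ell$ be a non-entry $e$-line in a plane $P$. Its principal strip
$\beta_1$ leads to the entry line $\ell_1$ of a child $P_1$ of $P$. The
$\be$-line $\ell_1+w_\be$ is not an entry line. Its principal strip
$\beta_2$ leads to the entry line $\ell_2$ of a child $P_2$ of $P_1$,
and $\ell_2$ is an $e$-line. The bijection
\[
\theta:\ell\to\ell_2,\qquad \theta(x)=\beta_2(\beta_1(x)+w_\be),
\]
commutes with translation by $z_e$. Replace every non-principal strip
$\beta$ at $\ell$ by the strip $\beta\circ\theta^{-1}$ at $\ell_2$. Do
this for all non-entry lines simultaneously.

Principal strips are not moved. So if a child of $P$ is moved, its
first three ancestors become $P_2,P_1,P$. By induction on the original
distance to the root, the chain of new ancestors of any plane reaches
the root. Hence the planes and strips still form a tree.

The points $x$ and $\theta(x)$ are joined by a path of uniformly
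bounded length which uses only edges of planes and of principal strips.
This path exists before and after the change, so the two metrics are
bi-Lipschitz equivalent.

Every non-entry line now carries exactly one strip. Since $\ell_2$
determines $\ell$, every entry line carries at most $2D-1$ strips.

\medskip

\textsc{Step 2.} Let $\ell$ be an entry line, with label $e$, carrying
$m$ strips. The lines $\ell+kw_e$, $k\geq0$, are distinct. For every
$k\geq1$, translate the end of the strip at $\ell+kw_e$ by $(m-1)w_e$.
This frees the lines $\ell+w_e,\dots,\ell+(m-1)w_e$. Translate to them,
by $w_e,\dots,(m-1)w_e$, the ends of the $m-1$ strips at $\ell$ which
do not lead to the parent. Do this for all entry lines.

Each end moves a bounded distance within its plane. So the underlying
tree is unchanged, and the metric changes by a bounded factor. The
multiplicity is now one.

\medskip

\textsc{Step 3.} A tree of planes of multiplicity one is isomorphic to
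$X_G$. Indeed, map the root equivariantly onto a plane of $X_G$ of the
same type. Suppose that a plane has been mapped. Each of its lines and
the image of that line carry exactly one strip, and there is a unique
equivariant bijection between the two adjacent planes which is
compatible with these strips. Induction on the distance to the root
completes the construction.
\end{proof}

\subsection{Matching families}

\begin{definition}
A \emph{matching family} consists of a non-empty set $\cq_v$ of
positive definite quadratic forms on $A_v\otimes\R$ for each vertex
$v$, such that for every edge $e$
\[
\{q(z_e): q\in\cq_{o(e)}\}=\{q(z_\be): q\in\cq_{o(\be)}\}.
\]
It is \emph{compact}, respectively \emph{finite}, if every $\cq_v$ is.
\end{definition}

The two sides are compared as sets, without multiplicities. For this
reason the sum of the forms in a finite matching family need not
satisfy $(E)$.

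\begin{proposition}\label{realize}
\begin{itemize}
\item[(1)] If $G$ has a compact matching family, then $G$ is
quasi-isometric to a proper $2$-dimensional CAT(0) space, and its
vertex groups are undistorted.
\item[(2)] If $G$ satisfies $(E)$, then it acts freely and cocompactly
by isometries on a $2$-dimensional CAT(0) complex.
\item[(3)] If $G$ has a finite matching family, then it is
quasi-isometric to a tubular group satisfying $(E)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Moving outwards from a root, assign to each plane $P$ of $X_G$, of
type $v$ say, a form $q_P\in\cq_v$ so that $q_P(z_e)=q_{P'}(z_\be)$
whenever a strip joins an $e$-line of $P$ to $P'$. The matching
condition allows each step.

Give the copy of $\R^2$ in $\widetilde K_G$ containing $P$ the metric
$q_P$. Give each adjacent copy of $\R\times[0,1]$ the product metric of
width $1$ in which the first factor is scaled by $\sqrt{q_P(z_e)}$.
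All attaching maps are then isometries onto straight lines. By the
gluing theorem \cite[II.11.1]{BH}, every connected finite union of
these pieces is CAT(0), and is convex in every larger one. Hence
$\widetilde K_G$ is CAT(0) and the copies of $\R^2$ are convex.

Fix a piecewise Riemannian metric on $K_G$ and lift it. Since the forms
$q_P$ range over compact sets of positive definite forms, the two
metrics are bi-Lipschitz equivalent on each piece, with a uniform
constant. The two length metrics on $\widetilde K_G$ are therefore
bi-Lipschitz equivalent. This proves both assertions.

\medskip

(2) Take $q_P=q_v$ for all planes of type $v$. The metric constructed
above is then $G$-invariant.

\medskip

(3) Form a finite graph whose vertices are the pairs $(v,q)$ with
$q\in\cq_v$. Its oriented edges are the triples $(e,q,q')$ with
\[
q\in\cq_{o(e)},\qquad q'\in\cq_{o(\be)},\qquad q(z_e)=q'(z_\be).
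\]
Such an edge has origin $(o(e),q)$ and reverse $(\be,q',q)$. Give the
vertex $(v,q)$ the group $A_v$, and the edge $(e,q,q')$ the attaching
element $z_e$. Let $H$ be the tubular group defined by a connected
component. It satisfies $(E)$, with the form $q$ at the vertex $(v,q)$.

Forget the forms in the types and labels of $X_H$. In a plane of type
$(v,q)$, an $e$-line then carries one strip for each edge $(e,q,q')$.
The number of these edges is bounded, and it is positive by the
matching condition. Thus $X_H$ is a tree of planes for $G$ of bounded
multiplicity, and Proposition \ref{mult} applies.
\end{proof}

\begin{proposition}\label{construct}
If $G$ satisfies $(S)$, then it has a compact matching family. If it
also satisfies $(L)$, then it has a finite one.
\end{proposition}

\begin{proof}
Let $l_e$ and $u_e$ be as in $(S)$. Call two edges $e,e'$ with the same
origin \emph{transverse} if $z_e$ and $z_{e'}$ are linearly
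independent. If they are not transverse, then $u_{e'}=\pm u_e$, because
both points are extreme.

An extreme point of the convex hull of a finite set is exposed, and our
finite sets are symmetric. So there is a linear form $\lambda_e$ with
$\lambda_e(u_e)=1$ and $|\lambda_e(u_{e'})|<1$ for all $e'$ transverse
to $e$. Choose a non-zero linear form $\mu_e$ vanishing on $u_e$, so
small that
\[
\lambda_e(u_{e'})^2+\mu_e(u_{e'})^2<1
\]
for all such $e'$. Then choose $\varepsilon\in(0,1)$ with
$\varepsilon<\mu_e(u_{e'})^2$ for all transverse pairs. For
$s\in[\varepsilon,1]$ the form $q_{e,s}=s\lambda_e^2+\mu_e^2$ is
positive definite, and
\begin{equation}\label{slack}
q_{e,s}(u_e)=s,\qquad
\varepsilon<q_{e,s}(u_{e'})<1\quad\text{for $e'$ transverse to $e$.}
\end{equation}
Set $\cq_v=\{q_{e,s}: o(e)=v,\ s\in[\varepsilon,1]\}$. This set is
compact. If $o(e)=v$, the values of its elements on $z_e$ fill exactly
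the interval $[\varepsilon l_e^2,l_e^2]$. Since $l_e=l_\be$, we have a
matching family.

\medskip

Now let $L_v$ and $r_e$ be as in $(L)$. Choose a bounded open set $U_v$
of positive definite forms containing $\cq_v$. For an integer $n\geq1$,
let $\cq_v^n$ be the set of $q\in U_v$ such that
\[
q(L_v)\subset\tfrac1n\Z
\qquad\text{and}\qquad
\varepsilon\leq q(u_e)\leq1\ \text{ whenever } o(e)=v.
\]
This set is finite. The values of its elements on $z_e$ lie in
\[
I_e=\tfrac1{nr_e}\Z\cap[\varepsilon l_e^2,l_e^2].
\]
We have $I_e=I_\be$, and $I_e\neq\emptyset$ for large $n$. It remains
to show that, for large $n$, every $\sigma\in I_e$ occurs as a value.

Extend the primitive element $r_ez_e^2$ to a basis of $L_v$, chosen
independently of $n$. Put $s=\sigma/l_e^2$. The form $q_{e,s}$ takes
the value $r_e\sigma\in\frac1n\Z$ on the first basis vector. Round its
values on the other two basis vectors to $\frac1n\Z$. This gives a form
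$q$ with $q(L_v)\subset\frac1n\Z$ and $q(z_e)=\sigma$, at distance
$O(1/n)$ from $q_{e,s}$. By compactness, for large $n$ and for all
$\sigma$ at once, $q$ lies in $U_v$ and satisfies the strict
inequalities in \eqref{slack}. So $q\in\cq_v^n$.
\end{proof}

\section{Obstructions}\label{sobs}

In this section $G$ is a tubular group with undistorted vertex groups,
and $Y$ is an asymptotically CAT(0) space.

\subsection{Invariant metrics and Euclidean norms}

\begin{lemma}\label{euclid}
Let $P$ be a plane of type $v$, with its word metric, and let
$f:P\to Y$ be a quasi-isometric embedding. Assume that
\begin{equation}\label{almost}
\sup_{x,y\in P,\ u\in A_v}
\bigl|\,d(f(x),f(x+u))-d(f(y),f(y+u))\,\bigr|<\infty .
\end{equation}
Then there is a positive definite quadratic form $q$ such that
\[
q(u)=\lim_{n\to\infty}\frac{d(f(x),f(x+nu))^2}{n^2}
\qquad\text{for all }x\in P,\ u\in A_v .
\]
\end{lemma}

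\begin{proof}
Let $N$ be the stable norm of $\delta(u)=\sup_x d(f(x),f(x+u))$. By
\eqref{almost}, the limit in the statement equals $N(u)^2$. For the
same reason, for fixed $x$ the map $u\mapsto(f(x+nu))_n$ is an
isometric embedding of $(A_v,N)$ into the cone of $Y$ based at $f(x)$.
The image of $u$ is the midpoint of the images of $u+w$ and $u-w$. So
\eqref{cn} gives
\[
N(u+w)^2+N(u-w)^2\geq 2N(u)^2+2N(w)^2 .
\]
Applying this inequality to the pair $u+w,\ u-w$ gives the reverse
inequality. By homogeneity and continuity, $N$ satisfies the
parallelogram law on $A_v\otimes\R$. Take $q=N^2$.
\end{proof}

\begin{proposition}\label{needE}
If a finite index subgroup $G'$ of $G$ is asymptotically CAT(0), then
$G$ satisfies $(E)$.
\end{proposition}

\begin{proof}
Extend an orbit map of $G'$ to a $G'$-equivariant quasi-isometry
$f:G\to Y$. For $x\in G$, regard the coset $xA_v$ as a plane by right
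multiplication. On this coset, right multiplication by $w\in A_v$
agrees with left multiplication by $xwx^{-1}$. Hence, for each
$u\in A_v$, the function $y\mapsto d(f(y),f(yu))$ is invariant under
the finite index subgroup $A_v\cap x^{-1}G'x$ of $A_v$. Since $f$ is
coarsely Lipschitz, \eqref{almost} follows.

Let $q_{x,v}$ be the form given by Lemma \ref{euclid}. It depends only
on $v$ and on the coset $G'x$. If $z_e=hz_\be h^{-1}$, then
$xz_e^n=xh\,z_\be^n\,h^{-1}$, so
\[
q_{x,o(e)}(z_e)=q_{xh,o(\be)}(z_\be).
\]
Right multiplication by $h$ permutes $G'\backslash G$. Therefore the
forms $q_v=\sum_{x\in G'\backslash G}q_{x,v}$ satisfy $(E)$.
\end{proof}

\subsection{Arbitrary metrics and strictly convex norms}

Without equivariance we cannot sum over the translates of a metric, but
we can take their supremum. This loses the parallelogram law and keeps
strict convexity.

\begin{proposition}\label{sup}
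If there is a quasi-isometric embedding $f:G\to Y$, then $G$ satisfies
$(S)$.
\end{proposition}

\begin{proof}
For $g\in G$ put
\[
\delta(g)=\sup_{x\in G}d(f(x),f(xg)),\qquad
N(g)=\lim_{n\to\infty}\frac{\delta(g^n)}{n}.
\]
The function $\delta$ is finite, symmetric and subadditive, so the
limit exists. Since $|\delta(hg^nh^{-1})-\delta(g^n)|\leq2\delta(h)$,
the function $N$ is invariant under conjugation. Since $A_v$ is
undistorted, $N$ defines a norm on $A_v\otimes\R$.

We claim that this norm is strictly convex. If not, it is linear on a
sector with non-empty interior. Then there are linearly independent
$u,w\in A_v$ such that $g=u+w$ satisfies $N(g)=N(u)+N(w)$. Choose
$x_n\in G$ with
\[
d(f(x_n),f(x_ng^n))\geq\delta(g^n)-1,
\]
and put $\tau=N(u)/N(g)$. In the cone of $Y$ based at $(f(x_n))$
consider the points
\[
y=(f(x_n)),\quad y'=(f(x_ng^n)),\quad p=(f(x_nu^n)),\quad
p'=(f(x_ng^{\lfloor \tau n\rfloor})).
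\]
We have $d(y,y')=N(u)+N(w)$. By the definition of $\delta$, both $p$
and $p'$ are within distance $N(u)$ of $y$ and within distance $N(w)$
of $y'$. The cone is uniquely geodesic, so $p=p'$.

On the other hand $u\neq\tau g$, so the length of
$nu-\lfloor\tau n\rfloor g$ grows linearly in $n$. Since $A_v$ is
undistorted and $f$ is a quasi-isometric embedding, $p\neq p'$. This
contradiction proves the claim.

Set $l_e=N(z_e)$. Then $l_e=l_\be$, and every $u_e$ is a unit vector of
a strictly convex norm. Condition $(S)$ follows.
\end{proof}

\subsection{Quasi-isometric groups and lattices}

\begin{lemma}\label{finL}
If $G$ has a finite matching family, then it satisfies $(L)$.
\end{lemma}

\begin{proof}
The squares $u^2$ with $u\in A_v$ generate a lattice $L_v^0\subset S_v$.
Let $W$ be the subgroup of $\R$ generated by all the groups $q(L_v^0)$,
where $v$ is a vertex and $q\in\cq_v$. It is finitely generated. Put
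\[
M_v=\bigcap_{q\in\cq_v}q^{-1}(W)\subset S_v,\qquad
R_e=\{r\in\Q: rz_e^2\in M_{o(e)}\}.
\]
The group $R_e$ contains $\Z$. For any $q\in\cq_{o(e)}$ it embeds in
$W$ by $r\mapsto rq(z_e)$. So it is finitely generated, and
$R_e=r_e\Z$ for some $r_e>0$. Moreover $R_e$ depends only on $W$ and on
the set $\{q(z_e):q\in\cq_{o(e)}\}$. Hence $r_e=r_\be$.

Let $L_v$ be generated by $L_v^0$ and by the elements $r_ez_e^2$ with
$o(e)=v$. It is a lattice contained in $M_v$, so each of these elements
is primitive in it.
\end{proof}

To produce a finite matching family we need to control
quasi-isometries of $X_G$. The following is the case of tubular groups
in the theorem of Mosher, Sageev and Whyte that quasi-isometries
coarsely respect vertex spaces. The hypothesis on directions is their
crossing graph condition.

\begin{theorem}[\cite{MSW}; see also \cite{Cashen}]\label{msw}
Assume that every vertex of $G$ has at least two directions. For every
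$K$ there is $R$ such that a $(K,K)$-quasi-isometry $X_G\to X_G$ maps
each plane to within Hausdorff distance $R$ of a plane.
\end{theorem}

The next lemma is the planar case of the rigidity of affine patterns in
\cite{MSW}. We include the short proof.

\begin{lemma}\label{affine}
Let $\varphi:\R^2\to\R^2$ be a quasi-isometry. Assume that every line
parallel to one of three given distinct directions is mapped into the
$R$-neighborhood of a line. Then $\varphi$ is at bounded distance from
an affine isomorphism. The bound depends only on the quasi-isometry
constants, on $R$, and on the directions of the source and target
lines.
\end{lemma}

\begin{proof}
Parallel source lines have parallel target lines, since their images
are unbounded and at finite Hausdorff distance. Distinct source
directions have distinct target directions, since otherwise all of
$\varphi(\R^2)$ would lie in a neighborhood of one line.

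After affine changes of coordinates, $\varphi(0)=0$, and the three
families of lines are the level sets of $x$, $y$ and $x+y$ in both the
source and the target. Thus there are functions
$\alpha_1,\alpha_2,\alpha_3$ vanishing at $0$ such that
\[
\varphi(x,y)=(\alpha_1(x),\alpha_2(y))+O(1),\qquad
\alpha_1(x)+\alpha_2(y)=\alpha_3(x+y)+O(1).
\]
Setting $x=0$ or $y=0$ shows that the three functions agree up to
$O(1)$. Hence $\alpha_1(x+y)=\alpha_1(x)+\alpha_1(y)+O(1)$. The
function $x\mapsto\lim_k 2^{-k}\alpha_1(2^kx)$ is therefore well
defined, additive, and within $O(1)$ of $\alpha_1$. It is locally
bounded, so it is linear. It is non-zero because $\varphi$ is
unbounded.
\end{proof}

\begin{proposition}\label{finite}
If $G$ is asymmetric and quasi-isometric to an asymptotically CAT(0)
group $\Gamma$, then $G$ has a finite matching family.
\end{proposition}

\begin{proof}
Let $\Gamma$ act on $Y$ as in the definition. Let $f:X_G\to Y$ be a
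quasi-isometry, with quasi-inverse $\bar f$. The maps
$\hat\gamma=\bar f\circ\gamma\circ f$, for $\gamma\in\Gamma$, are
$(K,K)$-quasi-isometries of $X_G$ for a single constant $K$. In this
proof the terms $O(1)$ do not depend on the group elements, planes or
points involved.

\medskip

\textsc{Step 1.} \emph{The group $\Gamma$ permutes the planes,
preserving types and acting coarsely by scalars.}

If $P\neq P'$ are planes, then all paths from $P$ to $P'$ pass through
one line of $P$. So the points of $P$ within a given distance of $P'$
are within that distance of this line. In particular $P$ and $P'$ are
at infinite Hausdorff distance. By Theorem \ref{msw}, $\hat\gamma(P)$
is at Hausdorff distance $O(1)$ from a unique plane $\gamma P$. This
defines an action of $\Gamma$ on the set of planes. As planes are
undistorted, the restriction of $\hat\gamma$ to $P$ is within $O(1)$ of
a quasi-isometry $\varphi_{\gamma,P}:P\to\gamma P$ with uniform
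constants.

Every line $\ell$ of $P$ is adjacent to another plane $P'$. So
$\varphi_{\gamma,P}(\ell)$ lies within $O(1)$ of $\gamma P'$, and hence
within $O(1)$ of a line of $\gamma P$. By Lemma \ref{affine},
$\varphi_{\gamma,P}$ is within $O(1)$ of an affine isomorphism. Its
linear part takes the directions of $P$ to directions of $\gamma P$.
Applying this to $\gamma^{-1}$ shows that all directions of $\gamma P$
are obtained. By asymmetry, $P$ and $\gamma P$ have the same type, and
for some $c(\gamma,P)\in\R\setminus\{0\}$
\begin{equation}\label{scalar}
\varphi_{\gamma,P}(x+u)=\varphi_{\gamma,P}(x)+c(\gamma,P)\,u+O(1).
\end{equation}

\medskip

\textsc{Step 2.} \emph{We have $c(\gamma,P)=\pm1$.}

The limit $\tau_e=\lim_n d(x,x+nz_e)/n$, computed in $X_G$, is positive
and independent of $x$, and $\tau_e=\tau_\be$. By \eqref{scalar}, for
$x\in P$,
\[
\lim_{n\to\infty}\frac{d(\hat\gamma(x),\hat\gamma(x+nz_e))}{n}
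=|c(\gamma,P)|\,\tau_e .
\]
In particular $|c(\gamma,P)|\in[1/K,K]$. If a strip $\beta$ joins the
$e$-line through $x$ to a plane $P'$, then the left hand side is
unchanged when $x$ and $z_e$ are replaced by $\beta(x)$ and $z_\be$.
Thus $|c(\gamma,P)|=|c(\gamma,P')|$, and $|c(\gamma,P)|$ depends only
on $\gamma$. Since $c(\gamma\gamma',P)=c(\gamma,\gamma'P)c(\gamma',P)$,
it defines a homomorphism $\Gamma\to\R_{>0}$ with image in $[1/K,K]$.
Such a homomorphism is trivial.

\medskip

\textsc{Step 3.} \emph{There are finitely many orbits of planes, and
the restriction of $f$ to each plane satisfies \eqref{almost}.}

For $x\in P$ write $D_x(u)=d(f(x),f(x+u))$. Since $\Gamma$ acts on $Y$
by isometries, \eqref{scalar} gives
\begin{equation}\label{transport}
D_x(u)=D_{x'}(c(\gamma,P)u)+O(1),\qquad
\text{where } x'=\varphi_{\gamma,P}(x).
\end{equation}
The action on $Y$ is cobounded and $X_G$ is locally finite. So there is
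a finite set $F\subset X_G$ such that, for every $x$, we can choose
$\gamma$ with $x'\in F$. In particular there are finitely many orbits
of planes.

Now fix $P$. By \eqref{transport} and Step 2, there are finitely many
points $x_1,\dots,x_k\in P$ such that each function $D_x$, $x\in P$, is
within $O(1)$ of some $D_{x_i}$. Each difference $D_{x_i}-D_{x_j}$ is a
bounded function, because $f$ is coarsely Lipschitz. This proves
\eqref{almost}.

\medskip

\textsc{Step 4.} Lemma \ref{euclid} now gives a positive definite form
$q_P$ for every plane $P$. By \eqref{transport} and Step 2,
$q_{\gamma P}=q_P$. So the set $\cq_v$ of forms $q_P$ with $P$ of type
$v$ is finite. If a strip joins an $e$-line of $P$ to $P'$, then the
formula in Lemma \ref{euclid} gives $q_P(z_e)=q_{P'}(z_\be)$. Since
every line carries a strip, the sets $\cq_v$ form a matching family.
\end{proof}

\section{Failure of quasi-isometric rigidity}\label{smain}

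\subsection{Proof of the criteria}

\begin{proof}[Proof of Theorem \ref{t3}]
Recall that CAT(0) spaces are asymptotically CAT(0).

(1) This follows from Propositions \ref{realize}(2) and \ref{needE}.

(2) By Propositions \ref{construct} and \ref{realize}(1), condition
$(S)$ implies that $G$ is quasi-isometric to a CAT(0) space.
Proposition \ref{sup} closes the cycle of implications.

(3) The first assertion follows from Proposition \ref{construct} and
parts (3) and (2) of Proposition \ref{realize}. For the converse, $(S)$
follows from Proposition \ref{sup}, and $(L)$ from Proposition
\ref{finite} and Lemma \ref{finL}.
\end{proof}

\begin{cor}\label{three}
Let $G$ be a tubular group with undistorted vertex groups and at most
three directions at each vertex. If $G$ embeds quasi-isometrically in
an asymptotically CAT(0) space, then $G$ is a CAT(0) group.
\end{cor}

\begin{proof}
Condition $(S)$ holds. It suffices to find, at each vertex, a Euclidean
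norm for which all the $u_e$ are unit vectors. This is clear for at
most two directions.

For three directions, let the vectors be $\pm u_1,\pm u_2,\pm u_3$,
with signs chosen so that $c_1u_1+c_2u_2+c_3u_3=0$ for some $c_i>0$. If
$c_1\geq c_2+c_3$, then $u_1$ lies in the convex hull of
$0,-u_2,-u_3$, contrary to $(S)$. By symmetry, the $c_i$ are the side
lengths of a non-degenerate Euclidean triangle. The linear isomorphism
sending the vectors $c_iu_i$ to the sides of this triangle gives the
required norm.
\end{proof}

\subsection{The free-by-cyclic example}

\begin{proof}[Proof of Theorem \ref{t1}]
The relations of $G_1$ can be rewritten as
\[
a^{-1}ba=b,\qquad a^{-1}sa=bs,\qquad a^{-1}ta=b^3tb .
\]
So $G_1=F(b,s,t)\rtimes\langle a\rangle$. Write $(x,y)$ for $a^xb^y$.
The group $G_1$ is tubular, with one vertex and two edges. One edge
pairs $(1,0)$ with $(1,1)$, and the other pairs $(1,-1)$ with $(1,3)$.

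Consider the following three forms and their values.
\[
\begin{array}{l|cc|cc}
 & (1,0) & (1,1) & (1,-1) & (1,3)\\ \hline
100x^2-45xy+19y^2 & 100 & 74 & 164 & 136\\
100x^2-31xy+5y^2  & 100 & 74 & 136 & 52\\
74x^2+24xy+2y^2   & 74 & 100 & 52 & 164
\end{array}
\]
Their discriminants are $-5575$, $-1039$ and $-16$, so they are
positive definite. The first two columns both give the set
$\{74,100\}$, and the last two both give $\{52,136,164\}$. This is a
finite matching family. By Proposition \ref{realize}, the subgroup
$\langle a,b\rangle$ is undistorted, and $G_1$ is quasi-isometric to a
tubular group $H$ acting freely and cocompactly on a $2$-dimensional
CAT(0) complex.

The graph of $H$ has three vertices and $4+3=7$ edges. Define a
homomorphism $H\to\Z$ by $(x,y)\mapsto x$ on each vertex group and by
zero on the stable letters. It maps every edge group isomorphically
onto $\Z$. Its kernel therefore acts on the Bass--Serre tree with the
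same quotient graph as $H$, with trivial edge stabilizers, and with
infinite cyclic vertex stabilizers. So the kernel is free of rank
$3+(7-3+1)=8$, and $H\cong F_8\rtimes\Z$.

Suppose that $q=Ax^2+Bxy+Cy^2$ satisfies $(E)$ for $G_1$. The equality
$q(1,0)=q(1,1)$ gives $B=-C$, and $q(1,-1)=q(1,3)$ gives $B=-2C$. Hence
$C=0$, which contradicts positive definiteness. By Proposition
\ref{needE}, no finite index subgroup of $G_1$ is asymptotically
CAT(0). Since the property passes to finite index subgroups, no group
commensurable with $G_1$ has it.
\end{proof}

\subsection{The arithmetic example}

\begin{proof}[Proof of Theorem \ref{t2}]
The group $G_2$ is tubular with one vertex. Put
\[
z_1=(5,0),\quad z_2=(6,4),\quad z_3=(5,5),\quad z_4=(0,5),\quad
z_5=(-3,3).
\]
Its four edges pair $z_1$ with $z_2,\dots,z_5$.

\medskip

\emph{Condition $(S)$ holds.} The closed polygon
$z_1,\dots,z_5,-z_1,\dots,-z_5$ has side vectors
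\[
(1,4),\quad(-1,1),\quad(-5,0),\quad(-3,-2),\quad(-2,-3),
\]
followed by their negatives. Their arguments increase strictly and make
one full turn. So all ten points are extreme, and $(S)$ holds with all
$l_e=1$. By Propositions \ref{construct} and \ref{realize}(1), $G_2$ is
quasi-isometric to a proper $2$-dimensional CAT(0) space, and its
vertex group is undistorted.

\medskip

\emph{The group is asymmetric.} The five directions have slopes
$-1,\,0,\,\frac23,\,1,\,\infty$. To four points of the real projective
line associate the largest of their cross-ratios over all orderings.
This is a projective invariant. Omitting the five slopes in turn, in
the order listed, gives the values
\[
3,\qquad 6,\qquad 2,\qquad \tfrac52,\qquad 5 .
\]
These are distinct. So a linear isomorphism permuting the five
directions fixes each of them, and is a scalar.

\medskip

\emph{Condition $(L)$ fails.} Otherwise there would be a lattice $L$
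and a rational number $r>0$ such that all five elements $rz_i^2$ are
primitive in $L$. The number $r$ is the same for the four edges,
because it is determined by $z_1$. In the symmetric square we have
\[
25\,z_2^2=12\,z_1^2+24\,z_3^2-8\,z_4^2 .
\]
Hence $25\,rz_2^2\in2L$, and so $rz_2^2\in2L$. This contradicts
primitivity.

\medskip

By Theorem \ref{t3}(3), $G_2$ is not quasi-isometric to any
asymptotically CAT(0) group.
\end{proof}

\begin{thebibliography}{MSW}

\bibitem[BN]{BN} J.~Behrstock and W.~Neumann, \emph{Quasi-isometric
classification of graph manifold groups}, Duke Math. J. \textbf{141}
(2008), 217--240.

\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of
non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[Ca]{Cashen} C.~Cashen, \emph{Quasi-isometries between tubular
groups}, Groups Geom. Dyn. \textbf{4} (2010), 473--516.

\bibitem[Dr]{Drutu} C.~Dru\c{t}u, \emph{Relatively hyperbolic groups:
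geometry and quasi-isometric invariance}, Comment. Math. Helv.
\textbf{84} (2009), 503--546.

\bibitem[DMS]{DMS} M.~Durham, Y.~Minsky and A.~Sisto,
\emph{Asymptotically CAT(0) spaces, $\mathcal Z$-structures, and the
Farrell--Jones conjecture}, preprint, 2025.

\bibitem[Ge]{Gersten} S.~Gersten, \emph{The automorphism group of a
free group is not a CAT(0) group}, Proc. Amer. Math. Soc. \textbf{121}
(1994), 999--1002.

\bibitem[Gr]{Gromov} M.~Gromov, \emph{Asymptotic invariants of infinite
groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge University
Press, 1993.

\bibitem[KL]{KL} M.~Kapovich and B.~Leeb, \emph{$3$-manifold groups and
nonpositive curvature}, Geom. Funct. Anal. \textbf{8} (1998), 841--852.

\bibitem[Ka]{Kar} A.~Kar, \emph{Asymptotically CAT(0) groups}, Publ.
Mat. \textbf{55} (2011), 67--91.

\bibitem[Le]{Leeb} B.~Leeb, \emph{$3$-manifolds with(out) metrics of
nonpositive curvature}, Invent. Math. \textbf{122} (1995), 277--289.

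\bibitem[MSW]{MSW} L.~Mosher, M.~Sageev and K.~Whyte,
\emph{Quasi-actions on trees II: Finite depth Bass--Serre trees}, Mem.
Amer. Math. Soc. \textbf{214} (2011), no.~1008.

\bibitem[PW]{PW} P.~Papasoglu and K.~Whyte, \emph{Quasi-isometries
between groups with infinitely many ends}, Comment. Math. Helv.
\textbf{77} (2002), 133--144.

\end{thebibliography}

\end{document}
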